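\documentclass{amsart}
\usepackage{amssymb}
\usepackage{a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\def\C{\mathbf{C}}
\def\R{\mathbf{R}}
\def\Q{\mathbf{Q}}
\def\Z{\mathbf{Z}}
\def\kk{\mathbf{k}}
\def\la{\lambda}
\def\aa{\mathfrak{a}}
\def\Conf{\mathrm{Conf}}

\begin{document}

\title{Braid groups inside Hecke algebras and holonomy algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask when the braid group of a reflection group is determined by its image in the Hecke algebra, or in the completed holonomy algebra. We prove that an Artin group embeds in its Iwahori-Hecke algebra, and hence in Marin's extension $\mathcal{C}_W$ of it, for a class which contains all triangle-free Artin groups and all even Artin groups of type FC. When $W$ is finite, we show that the embedding problems for the two algebras are equivalent. Finally, we prove Marin's conjecture on the residual torsion-free nilpotence of pure complex braid groups for the whole infinite series $G(de,e,n)$. Only five irreducible groups now remain.
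\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(W,S)$ be a Coxeter system with $S$ finite, and write $m_{st}$ for the order of $st$. Its Artin group $B$, with generators $\sigma_s$, maps to the units of the Iwahori-Hecke algebra $H_W$ by $\sigma_s\mapsto T_s$. It is an old question whether this map is injective. In type $A$, this asks whether the Jones representation \cite{JONES} is faithful. In \cite{YH}, Marin constructs an extension $\mathcal{C}_W$ of $H_W$ and morphisms $\Psi_\la : B\to\mathcal{C}_W^\times$. He asks whether they are injective, and whether this might be easier to decide. He also extends his algebra to complex reflection groups, and relates it to their braid groups through the monodromy of a flat connection.

Injectivity of $B\to H_W$ is known in rank 2, by Squier \cite{SQUIER} and Lehrer-Xi \cite{LX}, and for right-angled groups, by Sentinelli \cite{SENT}. In type $A_3$ it follows from the faithfulness of the Burau representation on four strands, recently announced by Bharathram, Birman and Brendle \cite{BBB}.

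We prove (see theorem \ref{thm:hecke}) that $B\to H_W$ and all the $\Psi_\la$ are injective under the following condition on $(W,S)$:
\begin{itemize}
\item[$(*)$] if $r,s,t\in S$ are distinct and $m_{rs},m_{st},m_{rt}$ are finite, then at least two of these three numbers are equal to $2$.
\end{itemize}
This holds for the triangle-free Artin groups, whatever their labels, and for the even Artin groups of type FC. Injectivity itself does not seem to pass to amalgamated products. We replace it by a stronger property that does, namely that $H_W$ detects the products of two standard parabolic subgroups of $B$. We also settle Marin's second question for finite $W$: in that case $\Psi_\la$ is injective if and only if $B\to H_W$ is (theorem \ref{thm:equiv}).

In the last section, $W$ is a finite complex reflection group, with braid group $B$ and pure braid group $P$. The monodromy morphism of \cite{YH} is a specialization of a universal one, with values in the completed holonomy algebra. The latter is injective exactly when $P$ is residually torsion-free nilpotent, and Marin conjectures that this is always the case (see \cite[\S 3]{RESNIL}). The conjecture is known in rank 2 and for the groups $G(d,1,n)$, by Falk and Randell \cite{FR}. Marin proved it for the Coxeter groups \cite{KRAMINF} and for $G_{25},G_{26},G_{31},G_{32}$ \cite{RESNIL}. His proofs rest on the faithfulness of the Krammer representations, and no faithful analogue seems to be known for $G(e,e,n)$ when $e,n\geq 3$.

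We prove the conjecture for all the groups $G(de,e,n)$ (theorem \ref{thm:nilp}). The proof deforms the augmentation ideal of a Magnus algebra into a module on which the relevant meridians have finite order. For $e=2$ it gives a proof in type $D_n$ that does not use linearity.

We do not solve either problem in full. Injectivity of $B\to H_W$ remains open in type $A_n$ for $n\geq 4$, where our stronger property fails (section \ref{sect:inj}). Residual nilpotence remains open for $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$.

\section{Preliminaries}

\subsection{Hecke algebras and masses}

For $J\subset S$, let $W_J\subset W$ and $B_J\subset B$ be the subgroups generated by $J$ and by the $\sigma_s$, $s\in J$. We define $H_W$ over $\Z[u,u^{-1}]$, with the relation $T_s^2=(u-1)T_s+u$, and we use the basis $\tau_w=u^{-\ell(w)}T_w$. Then
\begin{equation}\label{eq:mult}
\tau_s\tau_w=\begin{cases}\tau_{sw}&\text{if }\ell(sw)>\ell(w),\\ (1-u^{-1})\tau_w+u^{-1}\tau_{sw}&\text{otherwise,}\end{cases}
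\end{equation}
and similarly on the right. Unless otherwise stated, $B$ is mapped to $H_W$ by $\sigma_s\mapsto\tau_s$.

For $h=\sum h_w\tau_w$ and $X\subset W$, we call $h(X)=\sum_{w\in X}h_w$ the \emph{mass} of $h$ on $X$. We say that $h$ is \emph{supported} on $X$ if $h_w=0$ for $w\notin X$. For $g\in B$ we write $g(X)$ for the mass of its image. The following facts are immediate from \eqref{eq:mult}.

\begin{lemma}\label{lem:mass}
Let $J,L\subset S$.
\begin{enumerate}
\item The map $h\mapsto h(W)$ is an algebra morphism. Every $g\in B$, and every product of elements $\tau_w$, has total mass $1$.
\item If $X=W_JXW_L$, then $g(X)$ only depends on the double coset $B_JgB_L$.
\item For $x\in W$ and $y\in W_J$, the element $\tau_x\tau_y$ is supported on $xW_J$, and $\tau_y\tau_x$ is supported on $W_Jx$.
\end{enumerate}
\end{lemma}

\subsection{The algebra $\mathcal{C}_W$}\label{sect:CW}

Let $\kk$ be a field of characteristic $0$ and $u\in\kk$ be transcendental over $\Q$. We recall what we need from \cite[\S\S 3.1--3.3, 3.7, 4.1]{YH}. The algebra $\mathcal{C}_W$ has generators $g_s$, $s\in S$, which satisfy the braid relations, and commuting idempotents $e_t$ indexed by the reflections. One has
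$$g_se_t=e_{sts}g_s,\qquad g_s^2=1+(u-1)e_s(1+g_s).$$
Let $\la_s\in\kk\setminus\{-1\}$ depend only on the conjugacy class of $s$. Then $\sigma_s\mapsto g_s(1+\la_se_s)$ defines a morphism $\Psi_\la:B\to\mathcal{C}_W^\times$. There is a morphism $\mathcal{C}_W\to\kk\otimes H_W$ given by $g_s\mapsto T_s$, $e_t\mapsto 1$.

When $W$ is finite, the $e_t$ generate the algebra of functions on the set of reflection subgroups $X$ of $W$. Its primitive idempotents $\epsilon_X$ satisfy $e_t\epsilon_X=\epsilon_X$ if $t\in X$, and $e_t\epsilon_X=0$ otherwise. The idempotent $\epsilon_W$ is central, and $T_s\mapsto g_s\epsilon_W$ defines a morphism $\kk\otimes H_W\to\mathcal{C}_W\epsilon_W$.

\section{Artin groups inside Hecke algebras}

\subsection{Separating Coxeter systems}

\begin{definition}
The system $(W,S)$ is \emph{separating} if, for all $J,L\subset S$ and all $g\in B\setminus B_JB_L$, there exists $X\subset W$ such that
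$$X=W_JXW_L,\qquad 1\notin X,\qquad g(X)\neq 0.$$
\end{definition}

Taking $J=L=\emptyset$, we see that in a separating system no element $g\neq 1$ is mapped to a scalar.

\begin{lemma}\label{lem:prod}
Systems of rank at most $1$ are separating. A direct product of two separating systems is separating.
\end{lemma}
\begin{proof}
In rank $1$ the only case to check is $J=L=\emptyset$. The mass of $\tau_s^k$ on $\{s\}$ is $(1-(-u)^{-k})/(1+u^{-1})$, which is non-zero for $k\neq0$.

Let $W=W'\times W''$ and $g=(g',g'')\notin B_JB_L$. By symmetry we can assume that $g'\notin B_{J\cap S'}B_{L\cap S'}$. If $X'\subset W'$ is suitable for $g'$, then $X'\times W''$ is suitable for $g$, because $g''$ has total mass $1$.
\end{proof}

\subsection{Dihedral groups}

Here $S=\{s,t\}$ and $m=m_{st}$ satisfies $3\leq m<\infty$. Set $[k]=\sin(k\pi/m)/\sin(\pi/m)$, $c=[2]$ and $q=-u$. The reflection representation $\rho$ of $H_W$ (see \cite[\S 8.3]{GP}) can be written $\rho(\tau_a)=q^{-1}R_a$ for $a\in S$, where
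$$R_s=\begin{pmatrix}q&c\\0&1\end{pmatrix},\qquad R_t=\begin{pmatrix}1&0\\-cq&q\end{pmatrix}.$$

Let $\widetilde B=B\rtimes\langle\phi\rangle$, where the involution $\phi$ exchanges $\sigma_s$ and $\sigma_t$, and let $\delta=\sigma_s\phi$. Then $\delta^2=\sigma_s\sigma_t$, and the braid relation says that $Z=\langle\delta^m\rangle$ is central. The specialization of $\rho$ at $q=1$ extends to a morphism $\widetilde B/Z\to\mathrm{PSL}_2(\R)$, with $\phi\mapsto\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$. We let $\nu(h)$ be the absolute value of the lower left entry of the image of $h\in\widetilde B$. The next lemma is a form of the classical continued fraction argument for Hecke's triangle groups.

\begin{lemma}\label{lem:nu}
If $\nu(h)=0$ then $h\in\langle\sigma_s\rangle Z$. If $\nu(h)=1$ then $h\in\langle\sigma_s\rangle\phi\langle\sigma_s\rangle Z$.
\end{lemma}
\begin{proof}
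We work in $\widetilde B/Z$, and set $b_k=\delta^k\phi$ for $k\in\Z/m\Z$. Thus $b_0=\phi$, $b_1=\sigma_s$ and $b_jb_0b_k=b_{j+k}$. Every element is a product of $b_k$'s, and $b_k$ is mapped to
$$\pm\begin{pmatrix}[k]&[k+1]\\ {[k-1]}&[k]\end{pmatrix}.$$
The function $\nu$ is constant on $\langle b_1\rangle h\langle b_1\rangle$. We can therefore assume that $h=b_{k_1}\cdots b_{k_r}$, with $0\leq k_i<m$ and $r$ minimal within this double coset. In particular $k_1$ and $k_r$ differ from $1$.

Assume $r\geq2$. No $k_i$ with $1<i<r$ is zero, by minimality. Also $k_1\neq0$, because $b_1\cdot b_0b_{k_2}=b_{k_2+1}$, and likewise $k_r\neq0$. So all the matrices involved have non-negative entries, and their diagonal entries are at least $1$. This gives $\nu(h)\geq[k_1-1]+[k_r-1]\geq2$.

If $r=1$ then $\nu(h)=|[k_1-1]|\geq1$. Equality holds only for $h=b_0$ and $h=b_2=b_1b_0b_1$. If $r=0$ then $h=1$ and $\nu(h)=0$. The lemma follows.
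\end{proof}

\begin{proposition}\label{prop:dihedral}
Finite dihedral systems are separating.
\end{proposition}
\begin{proof}
The case $m=2$ follows from lemma \ref{lem:prod}, so let $m\geq3$. We first assume that $J$ and $L$ have one element each. By symmetry, we can take $J=\{s\}$ and $L=\{a\}$ with $a\in S$. Let $g\in B$ have mass $0$ on every double coset other than $W_JW_L$. It then has mass $1$ on $W_JW_L$, and we have to show that $g\in B_JB_L$.

We have $(R_s-1)\rho(\tau_s)=R_s-1$ and $\rho(\tau_a)(R_a-1)=R_a-1$. Hence $(R_s-1)\rho(\tau_w)(R_a-1)$ only depends on $W_JwW_L$, and we get
\begin{equation}\label{eq:dih}
(R_s-1)\rho(g)(R_a-1)=(R_s-1)(R_a-1).
\end{equation}
At $q=1$, the matrices $R_s-1$ and $R_t-1$ become $cE_{12}$ and $-cE_{21}$. So \eqref{eq:dih} gives $\nu(g)=0$ if $a=s$, and $\nu(g\phi)=1$ if $a=t$. In both cases, lemma \ref{lem:nu} yields $g=\sigma_s^i\,z\,\sigma_a^j$ with $z\in Z\cap B$.

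Write $z=(\sigma_s\sigma_t)^k$, where $m$ divides $2k$. The eigenvalues of $\rho(\sigma_s\sigma_t)$ are $-q^{-1}\exp(\pm2\pi\mathrm{i}/m)$, and they are distinct. So $\rho(z)$ is the scalar $\pm q^{-k}$. The right-hand side of \eqref{eq:dih} is non-zero over $\R[q,q^{-1}]$, and this forces $k=0$. Thus $g\in B_JB_L$.

If $J$ or $L$ equals $S$ there is nothing to prove. If $\{J,L\}=\{\{a\},\emptyset\}$, then $B_JB_L=\langle\sigma_a\rangle$, and a set $X$ suitable for the pair $(\{a\},\{a\})$ is suitable for $(J,L)$. If $J=L=\emptyset$, we use the pair $(\{s\},\{s\})$ when $g\notin\langle\sigma_s\rangle$, and the rank $1$ case otherwise.
\end{proof}

\subsection{Amalgamated products}

We now follow the principle, made systematic by Godelle and Paris \cite{GODPAR}, of splitting an Artin group along a pair of unrelated generators. Let $s_1,s_2\in S$ satisfy $m_{s_1s_2}=\infty$. We set
$$S_1=S\setminus\{s_2\},\qquad S_2=S\setminus\{s_1\},\qquad S_0=S_1\cap S_2.$$
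We write $W_i$, $B_i$ for the corresponding subgroups, and $J_i=J\cap S_i$ for $J\subset S$. Then $W=W_1*_{W_0}W_2$.

A product $w_1\cdots w_m$, with $m\geq1$, is \emph{alternating of type} $(i_1,\dots,i_m)$ if $w_j\in W_{i_j}\setminus W_0$ and $i_j\neq i_{j+1}$ for all $j$. We use the normal form theorem for amalgams (see \cite[I.1]{SERRE}). It says that such an element lies outside $W_0$ and is not a product of fewer than $m$ elements of $W_1\cup W_2$. Moreover, its other alternating expressions have the same type, and are obtained by inserting $yy^{-1}$, with $y\in W_0$, between consecutive factors.

\begin{lemma}\label{lem:support}
If $w_1\cdots w_m$ is alternating, then $\tau_{w_1}\cdots\tau_{w_m}$ is supported on $w_1W_0w_2W_0\cdots W_0w_m$.
\end{lemma}
\begin{proof}
We argue by induction on $m$, the case $m=1$ being clear. Let $x\in w_1W_0\cdots W_0w_{m-1}$. Write $x=ay$, with $y\in W_0$ and $a$ of minimal length in $xW_0$. Then $a$ has an alternating expression of type $(i_1,\dots,i_{m-1})$.

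Any reduced word for $a$ can be cut into blocks which involve alternately $s_1$ but not $s_2$, and $s_2$ but not $s_1$. This gives an alternating expression, so the last block involves $s_{i_{m-1}}$. Hence no reduced word for $a$ ends with $s_{i_m}$. None ends with an element of $S_0$ either, so $a$ has minimal length in $aW_{i_m}$.

By lemma \ref{lem:mass} (3), $\tau_y\tau_{w_m}$ is supported on $W_0w_m\subset W_{i_m}$. Therefore $\tau_x\tau_{w_m}=\tau_a(\tau_y\tau_{w_m})$ is supported on $aW_0w_m=xW_0w_m$.
\end{proof}

\begin{proposition}\label{prop:amalgam}
If $(W_1,S_1)$ and $(W_2,S_2)$ are separating, then so is $(W,S)$.
\end{proposition}
\begin{proof}
Let $g\notin B_JB_L$. By lemma \ref{lem:mass} (2), we can assume that $g=g_1\cdots g_m$ with $g_j\in B_{i_j}$, $i_j\in\{1,2\}$, and $m\geq1$ minimal among all the elements of $B_JgB_L$.

First assume $m=1$, and let $i=i_1$. Since $g\notin B_{J_i}B_{L_i}$, there is a double coset $X_1=W_{J_i}yW_{L_i}\subset W_i$ with $1\notin X_1$ and $g(X_1)\neq0$. Let $X=W_JyW_L$, and let $d$ be its shortest element. Every $x\in X$ can be written $x=adb$, with $a\in W_J$, $b\in W_L$ and $\ell(x)=\ell(a)+\ell(d)+\ell(b)$ (see \cite[IV, \S1, ex.~3]{BOURB}). If $x\in W_i$, then $a$, $d$ and $b$ lie in $W_i$. Hence $X\cap W_i=W_{J_i}dW_{L_i}=X_1$. So $1\notin X$ and $g(X)=g(X_1)\neq0$.

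Now assume $m\geq2$. By minimality, $i_j\neq i_{j+1}$ and $g_j\notin B_0$ for all $j$, and moreover
$$g_1\notin B_{J_{i_1}}B_0,\qquad g_m\notin B_0B_{L_{i_m}}.$$
The assumption provides subsets $X_j\subset W_{i_j}$ with $1\notin X_j$ and $g_j(X_j)\neq0$, such that
$$X_1=W_{J_{i_1}}X_1W_0,\qquad X_j=W_0X_jW_0\ \ (1<j<m),\qquad X_m=W_0X_mW_{L_{i_m}}.$$
In particular each $X_j$ is disjoint from $W_0$. We set $Y=X_1\cdots X_m$ and $X=W_JYW_L$.

We claim that every element of $X\setminus Y$ has an alternating expression with more than $m$ factors. Indeed, $W_J$ is generated by $W_{J_1}$ and $W_{J_2}$. So each $a\in W_J$ can be written $a'a''$, where $a''\in W_{J_{i_1}}$, and $a'$ is either empty or an alternating product whose last factor is not in $W_{i_1}$. The factor $a''$ is absorbed by $X_1$. We treat $b\in W_L$ in the same way, and get $aYb=a'Yb'$. The elements of $a'Yb'$ have alternating expressions with $m$ factors from $Y$, together with those of $a'$ and $b'$. This proves the claim, and shows that $1\notin X$.

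Let $w_j\in W_{i_j}$ for $1\leq j\leq m$, and set $h=\tau_{w_1}\cdots\tau_{w_m}$. We compute $h(X)$.
\begin{itemize}
\item Suppose that some $w_j$ lies in $W_0$. We merge $\tau_{w_j}$ with one of its neighbours and apply lemma \ref{lem:mass} (3). This shows that $h$ is supported on products of fewer than $m$ elements of $W_1\cup W_2$. So $h(X)=0$.
\item Otherwise, $h$ is supported on $\Sigma=w_1W_0\cdots W_0w_m$, by lemma \ref{lem:support}. By the claim, $\Sigma\cap X=\Sigma\cap Y$. By the normal form theorem, this set is $\Sigma$ if $w_j\in X_j$ for all $j$, and it is empty if not.
\end{itemize}
Since $h$ has total mass $1$, we conclude that $h(X)=1$ if $w_j\in X_j$ for all $j$, and $h(X)=0$ otherwise. Expanding each $g_j$ in the basis $(\tau_w)$, we obtain
$$g(X)=g_1(X_1)\cdots g_m(X_m)\neq0.\qedhere$$
\end{proof}

\subsection{Injectivity}\label{sect:inj}

We keep $\kk$ and $u$ as in section \ref{sect:CW}.

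\begin{theorem}\label{thm:hecke}
Assume that $(W,S)$ satisfies $(*)$. Then it is separating. The morphism $B\to H_W^\times$ given by $\sigma_s\mapsto T_s$ is injective, and so are all the morphisms $\Psi_\la:B\to\mathcal{C}_W^\times$.
\end{theorem}
\begin{proof}
If all the $m_{st}$ are finite, then $(*)$ says that each connected component of the Coxeter graph has at most two vertices. The system is then separating, by lemma \ref{lem:prod} and proposition \ref{prop:dihedral}. Otherwise we apply proposition \ref{prop:amalgam} and induction on $|S|$, since $(*)$ is inherited by subsets of $S$.

So no $g\neq1$ is mapped to a scalar under $\sigma_s\mapsto\tau_s$. The same then holds for $\sigma_s\mapsto T_s$, and for $\sigma_s\mapsto(1+\la_s)T_s$. The last morphism is the composite of $\Psi_\la$ with $\mathcal{C}_W\to\kk\otimes H_W$.
\end{proof}

By specialization, the injectivity statements also hold for the generic algebras, which have one indeterminate $u_s$ for each conjugacy class of reflections.

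The method does not extend to type $A_4$. Let $J=L$ be of type $A_3$. The masses of $g$ on the cosets $wW_J$ form a column of its unreduced Burau matrix. By Bigelow \cite{BIG}, the Burau representation on five strands has a non-trivial kernel. This kernel is a normal subgroup, so it is not contained in $B_J$. Hence $A_4$ is not separating, although $B\to H_W$ may well be injective.

\subsection{Finite Coxeter groups}

\begin{theorem}\label{thm:equiv}
Let $W$ be finite, and let $\la$ be as in section \ref{sect:CW}. Then $\Psi_\la:B\to\mathcal{C}_W^\times$ is injective if and only if $B\to H_W^\times$ is injective.
\end{theorem}
\begin{proof}
Let $K$ be the kernel of $\sigma_s\mapsto\tau_s$. By lemma \ref{lem:mass} (1), it consists of the elements whose image is a scalar. The character $\tau_s\mapsto-u^{-1}$ shows that its elements have exponent sum $0$, so $K$ is also the kernel of $\sigma_s\mapsto T_s$. If $K=1$, then $\Psi_\la$ is injective, as in the previous proof.

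Assume $K\neq1$. Then the corresponding kernel is non-trivial for some irreducible factor of $W$. We can thus assume that $W$ is irreducible, and of rank at least $2$ by lemma \ref{lem:prod}. Let $P$ be the kernel of $B\to W$. Setting $u=1$ shows that $K\subset P$. The non-trivial central elements of $B$ have non-zero exponent sum, so $K$ meets the center trivially. Therefore $[K,B]\subset K$ is a non-central normal subgroup.

The elements of $\Psi_\la(P)$ commute with each $\epsilon_X$. So
$$K_X=\{g\in P\ ;\ \Psi_\la(g)\epsilon_X=\epsilon_X\}$$
is a normal subgroup of $P$, and $\bigcap_XK_X$ is contained in the kernel of $\Psi_\la$. None of the $K_X$ is central in $B$. For $X=W$, this is because $K_W\supset[K,B]$. If $X\neq W$, we choose a reflection $wsw^{-1}\notin X$ and a lift $b\in B$ of $w$. We have $\Psi_\la(\sigma_s)^2\in1+\mathcal{C}_We_s$ and $e_s\epsilon_{w^{-1}Xw}=0$. Hence $K_X$ contains the non-central element $b\sigma_s^2b^{-1}$.

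We conclude by an argument which goes back to Long for braid groups. By \cite{KRAMINF}, $B$ embeds as a Zariski-dense subgroup of some $\mathrm{GL}_N$ over a field of characteristic $0$. Its finite index subgroup $P$ is dense too. So every normal subgroup of $P$ which is not central in $B$ has a closure containing $\mathrm{SL}_N$. The commutator of two such subgroups is then again non-central, and it lies in their intersection. There are finitely many $X$, so $\bigcap_XK_X\neq1$.
\end{proof}

\section{Complex reflection groups}

Let $W$ be a finite complex reflection group and $M$ be the complement of its reflecting hyperplanes. As in \cite{BMR}, we set $P=\pi_1(M)$ and $B=\pi_1(M/W)$. We write $\mathcal{B}_n$ and $\mathcal{P}_n$ for the usual braid group and pure braid group on $n$ strands. The groups $\mathcal{P}_n$ are residually torsion-free nilpotent \cite{FR}.

\subsection{The pure braid group of $G(e,e,n)$}

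Let $e,n\geq2$. For $W=G(e,e,n)$ we have
$$M=\{z\in\C^n\ ;\ z_i^e\neq z_j^e\text{ for }i\neq j\}.$$
Let $F_n$ be the free group on $x_1,\dots,x_n$. The group $\mathcal{B}_n$ acts on it by Artin's formulas
\begin{equation}\label{eq:artin}
\sigma_k:\quad x_k\mapsto x_{k+1},\qquad x_{k+1}\mapsto x_{k+1}^{-1}x_kx_{k+1},\qquad x_i\mapsto x_i\ \ (i\neq k,k+1).
\end{equation}
An element of $\mathcal{P}_n$ maps each $x_i$ to a conjugate of itself. The action descends to the free product of cyclic groups
$$\Gamma=\langle x_1,\dots,x_n\mid x_1^e,\dots,x_n^e\rangle.$$
We let $\Gamma'$ denote the commutator subgroup of $\Gamma$. The following description is a form of Nakamura's fibration \cite{NAK}.

\begin{lemma}\label{lem:semi}
The group $P$ is isomorphic to $\Gamma'\rtimes\mathcal{P}_n$.
\end{lemma}
\begin{proof}
Let $\Conf_n(Y)$ be the space of ordered $n$-tuples of distinct points of $Y$. Subtracting $y_0$ from the other points of $(y_0,\dots,y_n)$ identifies $\Conf_{n+1}(\C)$ with $\C\times\Conf_n(\C^\times)$. Forgetting $y_0$ then gives the classical splitting
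$$\pi_1(\Conf_n(\C^\times))=\mathcal{P}_{n+1}=F_n\rtimes\mathcal{P}_n,$$
with the action \eqref{eq:artin}. Here $x_i$ is a meridian of the hyperplane $y_i=0$, and $\mathcal{P}_n$ has winding number $0$ around each of these hyperplanes.

Let $M^\circ=M\cap(\C^\times)^n$. The map $z\mapsto(z_1^e,\dots,z_n^e)$ is a Galois covering $M^\circ\to\Conf_n(\C^\times)$. It identifies $\pi_1(M^\circ)$ with the kernel of the morphism $F_n\rtimes\mathcal{P}_n\to(\Z/e\Z)^n$ given by these winding numbers.

Finally, $P$ is the quotient of $\pi_1(M^\circ)$ by the meridians of the hyperplanes $z_i=0$. These meridians are the conjugates of the $x_i^e$ in $F_n\rtimes\mathcal{P}_n$. Hence $P$ is the kernel of $\Gamma\rtimes\mathcal{P}_n\to(\Z/e\Z)^n$, which is $\Gamma'\rtimes\mathcal{P}_n$.
\end{proof}

The usual argument for residual nilpotence \cite{FR} needs the base of a semidirect product to act trivially on the abelianization of the fiber. Here $\mathcal{P}_n$ does not act trivially on $\Gamma'/[\Gamma',\Gamma']$ in general, so we need another construction.

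\subsection{A deformation of the augmentation ideal}

Let $A$ be the quotient of $\C F_n$ by the relations $(x_i-1)^2=0$, and set $N_i=x_i-1$. Then
$$A=\C\langle N_1,\dots,N_n\rangle/(N_1^2,\dots,N_n^2).$$
It has a basis made of the words in the $N_i$ with no two equal consecutive letters, and it is graded by their length. Its augmentation ideal is
$$\aa=E_1\oplus\dots\oplus E_n,\qquad E_j=N_jA.$$
Formulas \eqref{eq:artin} define an action of $\mathcal{B}_n$ on $A$ by algebra automorphisms. The subgroup $\mathcal{P}_n$ acts trivially on $\aa/\aa^2$, and therefore on each $\aa^r/\aa^{r+1}$.

For $\zeta\in\C^\times$, we define a linear map $\theta_i:\aa\to\aa$ by setting, for $v\in E_j$,
\begin{equation}\label{eq:theta}
\theta_i(v)=\begin{cases}v+\zeta N_iv&\text{if }j<i,\\ \zeta v&\text{if }j=i,\\ v+N_iv&\text{if }j>i.\end{cases}
\end{equation}
For $\zeta=1$ this is left multiplication by $x_i$. The image of $\theta_i-1$ lies in $E_i$, on which $\theta_i$ acts by $\zeta$. Hence $\theta_i$ is invertible, and for $k\geq1$ we have
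\begin{equation}\label{eq:power}
\theta_i^k=1+(1+\zeta+\dots+\zeta^{k-1})(\theta_i-1).
\end{equation}

This construction is a case of Katz's middle convolution \cite{KATZ}, in the form given by Dettweiler and Reiter \cite{DR}. Its compatibility with braids is related to the Long-Moody construction (see \cite{LONG,HN}). We check directly what we need.

\begin{proposition}\label{prop:theta}
The maps $x_i\mapsto\theta_i$, together with the natural action of $\mathcal{B}_n$ on $\aa$, define a representation $\theta$ of $F_n\rtimes\mathcal{B}_n$.
\end{proposition}
\begin{proof}
Let $\sigma=\sigma_k$. The group $F_n$ is generated by $x_kx_{k+1}$, which is fixed by $\sigma$, and the $x_i$ with $i\neq k+1$. So it is enough to prove that
\begin{enumerate}
\item $\sigma\theta_i=\theta_i\sigma$ for $i\neq k,k+1$;
\item $\sigma\theta_k\theta_{k+1}=\theta_k\theta_{k+1}\sigma$;
\item $\sigma\theta_k=\theta_{k+1}\sigma$.
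\end{enumerate}
Note that $\sigma$ preserves $E_k\oplus E_{k+1}$, as well as $E_j$ for $j\neq k,k+1$. For $i\neq k,k+1$, the map $\theta_i$ is given by a single line of \eqref{eq:theta} on each of these subspaces, and $\sigma$ fixes $N_i$. This proves (1).

Let $v\in E_j$ with $j\neq k,k+1$. Set $\eta=\zeta$ if $j<k$, and $\eta=1$ if $j>k+1$. Then
$$\theta_kv=v+\eta N_kv,\qquad\theta_{k+1}v=v+\eta N_{k+1}v,\qquad\theta_k\theta_{k+1}v=v+\eta(x_kx_{k+1}-1)v.$$
Since $\sigma(N_k)=N_{k+1}$ and $\sigma$ fixes $x_kx_{k+1}$, relations (2) and (3) hold on $E_j$.

If $v\in E_k$, then $N_kv=0$ and
$$\theta_k\theta_{k+1}v=\theta_k(v+\zeta N_{k+1}v)=\zeta v+\zeta x_kN_{k+1}v=\zeta x_kx_{k+1}v.$$
If $v\in E_{k+1}$, then $x_{k+1}v=v$ and $\theta_k\theta_{k+1}v=\zeta x_kv=\zeta x_kx_{k+1}v$. So (2) holds on $E_k\oplus E_{k+1}$.

For $v\in E_k$ we have $\sigma v\in E_{k+1}$, and both sides of (3) map $v$ to $\zeta\,\sigma v$. Finally, let $v\in E_{k+1}$. Then $\sigma v=x_{k+1}^{-1}v'=v'-N_{k+1}v'$ for some $v'\in E_k$. We get
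$$\theta_{k+1}\sigma v=(v'+\zeta N_{k+1}v')-\zeta N_{k+1}v'=v'=x_{k+1}\,\sigma v=\sigma(x_kv)=\sigma\theta_kv.$$
This completes the proof of (3).
\end{proof}

\subsection{Residual nilpotence}

From now on, $\zeta$ is a primitive $e$-th root of unity. By \eqref{eq:power} we have $\theta_i^e=1$. So $\theta$ is a representation of $\Gamma\rtimes\mathcal{B}_n$, and it preserves each $\aa^r$.

\begin{proposition}\label{prop:unip}
\begin{enumerate}
\item The subgroup $\Gamma'\rtimes\mathcal{P}_n$ acts trivially on each $\aa^r/\aa^{r+1}$.
\item Every $\gamma\in\Gamma\setminus\{1\}$ acts non-trivially on $\aa/\aa^r$ for some $r$.
\end{enumerate}
\end{proposition}
\begin{proof}
On $\aa^r/\aa^{r+1}$, the map $\theta_i$ multiplies the words that start with $N_i$ by $\zeta$, and it fixes the other words. These diagonal operators commute, so $\Gamma'$ acts trivially. We have already seen that $\mathcal{P}_n$ acts trivially, and this proves (1).

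For (2) we adapt an argument of Magnus \cite{MAGNUS}. Write $\gamma=x_{i_1}^{k_1}\cdots x_{i_l}^{k_l}$, with $l\geq1$, $0<k_p<e$ and $i_p\neq i_{p+1}$. Choose $j\neq i_l$.

Let $0<k<e$, so that $1+\zeta+\dots+\zeta^{k-1}\neq0$. By \eqref{eq:theta} and \eqref{eq:power}, the map $\theta_i^k$ raises degrees by at most one. Moreover, it maps a word $v$ that does not start with $N_i$ to $v+\mu N_iv$, with $\mu\neq0$. By induction on $l$, the component of highest degree of $\theta(\gamma)N_j$ is a non-zero multiple of the word $N_{i_1}\cdots N_{i_l}N_j$. This word has degree $l+1\geq2$, so $\theta(\gamma)N_j\not\equiv N_j$ modulo $\aa^{l+2}$.
\end{proof}

\begin{theorem}\label{thm:nilp}
For all $d,e,n\geq1$, the pure braid group of $G(de,e,n)$ is residually torsion-free nilpotent.
\end{theorem}
\begin{proof}
The case $n=1$ is clear, and for $d=e=1$ we have $P=\mathcal{P}_n$. If $d>1$, the coordinate hyperplanes are reflecting hyperplanes. Then $M$ is a covering of $\Conf_n(\C^\times)$, so $P$ is a subgroup of $\mathcal{P}_{n+1}$.

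There remains the case $d=1$ with $e,n\geq2$, where $P=\Gamma'\rtimes\mathcal{P}_n$ by lemma \ref{lem:semi}. Let $g\in P\setminus\{1\}$. If $g\notin\Gamma'$, then $g$ survives in $\mathcal{P}_n$, and hence in a torsion-free nilpotent quotient of $P$. If $g\in\Gamma'$, then $g$ acts non-trivially on some $\aa/\aa^r$, by proposition \ref{prop:unip} (2). This is a finite-dimensional complex vector space. By proposition \ref{prop:unip} (1), $P$ acts on it by unitriangular matrices, so the image of $P$ is torsion-free and nilpotent.
\end{proof}

\subsection{The universal monodromy}

Let $\mathcal{T}$ be the holonomy Lie algebra of $M$, with one generator $t_H$ for each reflecting hyperplane $H$. Let $\widehat{\mathsf{U}\mathcal{T}}$ be its enveloping algebra, completed with respect to the degree. The flat $W$-equivariant connection defined by the form $\sum_Ht_H\,\mathrm{d}\log\alpha_H$, where $\alpha_H$ is a linear form with kernel $H$, has a monodromy morphism
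$$B\longrightarrow W\ltimes\widehat{\mathsf{U}\mathcal{T}}^\times.$$
The monodromy morphism of \cite[\S 5.1]{YH} is obtained from this one by specializing the $t_H$.

\begin{corollary}
Let $W$ be a finite complex reflection group with no irreducible factor of type $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ or $G_{34}$. Then $P$ is residually torsion-free nilpotent. In particular it is bi-orderable, and it is residually a finite $p$-group for every prime $p$. Moreover, the universal monodromy morphism is injective on $B$.
\end{corollary}
\begin{proof}
The first property is stable under direct products, so we can assume that $W$ is irreducible. We use the Shephard-Todd classification. The infinite series is covered by theorem \ref{thm:nilp}. In rank $2$, the group $P$ is the direct product of $\Z$ and a free group. The Coxeter groups are covered by \cite{KRAMINF}, and $G_{25},G_{26},G_{31},G_{32}$ by \cite{RESNIL}.

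A residually torsion-free nilpotent group is bi-orderable. If it is finitely generated, it is residually a finite $p$-group by Gruenberg's theorem \cite{GRUEN}.

The kernel of the monodromy morphism is contained in $P$. By Kohno's theorem \cite{KOHNO}, the monodromy identifies $\widehat{\mathsf{U}\mathcal{T}}$ with the completion of $\C P$ along its augmentation ideal. So the kernel acts trivially in every finite-dimensional unipotent complex representation of $P$. Every finitely generated torsion-free nilpotent group has a faithful representation of this kind, and therefore the kernel is trivial.
\end{proof}

The following are the first cases that our methods do not reach.

\begin{question}
\begin{enumerate}
\item Are the Coxeter systems of type $A_3$ and $\widetilde{A}_2$ separating? By proposition \ref{prop:amalgam}, a positive answer would extend theorem \ref{thm:hecke} to the systems built from them.
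\item Are the pure braid groups of $G_{24}$, $G_{27}$, $G_{29}$, $G_{33}$ and $G_{34}$ residually torsion-free nilpotent?
\end{enumerate}
\end{question}

\end{document}
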